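\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\proof}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\Large\bf Stability of trains of dipoles\\[1mm] for the generalized SQG equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.4cm
\noindent{\bf Abstract.} The generalized surface quasi-geostrophic equation, with stream function $(-\Delta)^{-s}\theta$, has travelling dipoles with circular support. For $1/2<s<1$ we prove that well separated sums of these dipoles, ordered by speed, are stable for all positive times. The bounds are explicit and hold in a class of weak solutions for which we prove global existence. For $0<s\le 1/2$, which includes the SQG equation, we obtain stability over exponentially long times when the dipoles have the same radius.

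\section{Introduction}

The generalized surface quasi-geostrophic equation, with $0<s<1$, is
\begin{equation}\label{gsqg}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi),\qquad \psi=(-\Delta)^{-s}\theta,\qquad x\in\R^2 .
\end{equation}
For $s=1/2$ it is the SQG model of atmospheric and oceanic fronts \cite{CMT}, and the endpoint $s=1$ is the two-dimensional Euler equation. We consider solutions that are odd in $x_2$ and nonnegative in the half-plane $\Pi=\{x_2>0\}$, and we identify them with their restriction to $\Pi$. Smooth solutions preserve the Lebesgue norms, the energy and the impulse,
\[
E(\theta)=\frac12\int_\Pi\theta\psi\,dx,\qquad I(\theta)=\int_\Pi x_2\theta\,dx .
\]

Travelling waves of \eqref{gsqg} were constructed by Gravejat and Smets \cite{GS} for $s=1/2$. For every $s$, Cao, Qin, Zhan and Zou \cite{CQZZ} found the analogue of the Lamb dipole. It is a function $\Theta$, positive in the unit half-disc and zero in the rest of $\Pi$, such that
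\begin{equation}\label{dipole}
\Theta=\lambda\bigl((-\Delta)^{-s}\Theta-x_2\bigr)_+\quad\mbox{in }\Pi
\end{equation}
for some $\lambda=\lambda(s)>0$. By scaling,
\begin{equation}\label{scaling}
\Theta_{W,R}(x)=WR^{1-2s}\,\Theta(x/R),\qquad W,R>0,
\end{equation}
is a dipole of radius $R$ that moves to the right with speed $W$. It is shown in \cite{CQZZ} that one such dipole is orbitally stable among solutions that conserve $E$, $I$ and the Lebesgue norms, provided such a solution exists. The proof is by compactness and gives no rate. See \cite{CLQ} for other single dipoles.

Much more is known for the Euler equation. The Lamb dipole is stable \cite{AC}, with quantitative bounds \cite{LSZ}, and recently without a sign condition \cite{ACJQ}. Two receding dipoles with an additional symmetry are stable \cite{CJY}. Closest to our subject, Abe, Jeong and Yao \cite{AJY} proved that ordered sums of $N$ Lamb dipoles are stable. Their result is qualitative, and it assumes bounds on the $L^1\cap L^\infty$ norm and on the area of the support of the vorticity. The main difficulty is that each dipole sheds filaments, which exchange impulse with one another and can feed the dipoles behind it. In \cite{AJY} this exchange is controlled by following particle trajectories.

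For $s<1$ this tool is not available. A bounded $\theta$ gives a velocity that is only H\"older continuous when $s>1/2$ and may be unbounded when $s\le1/2$, so the Yudovich theory does not apply. As far as we know, the stability of two or more dipoles has remained open for every $s<1$. We settle it here for $1/2<s<1$.

We work in the space $X$ of functions on $\Pi$ with finite norm
\[
\|f\|_X=\|f\|_{L^2}+\|x_2f\|_{L^1}.
\]
Our solutions are the \emph{admissible} weak solutions of Definition \ref{adm}. They exist globally for every bounded nonnegative datum in $X$ (Theorem \ref{exist}). They are not known to be unique, and our results apply to all of them. Given speeds $W_j$ and radii $R_j$, we set
\[
\Theta_j=\Theta_{W_j,R_j},\qquad \tau_bf(x)=f(x_1-b,x_2),\qquad P_a=\sum_{j=1}^N\tau_{a_j}\Theta_j\quad(a\in\R^N).
\]

\begin{theorem}\label{main}
Let $1/2<s<1$, $M>0$, $0<W_1<\dots<W_N$ and $R_1,\dots,R_N>0$. There exist $A,\delta_0>0$ with the following property. Let $\ep,L>0$ satisfy $\delta:=\ep+L^{-1/2}\le\delta_0$. Let $\theta$ be an admissible solution on $[0,T[$, $0<T\le\infty$, such that
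\begin{equation}\label{ini}
0\le\theta_0\le M,\qquad \|\theta_0-P_z\|_X\le\ep^2,\qquad z_j-z_{j-1}\ge L\quad(2\le j\le N).
\end{equation}
Then there are $C^1$ functions $a_1,\dots,a_N$ with $|a_j(0)-z_j|\le A\delta$ and
\begin{equation}\label{concl}
\|\theta(t)-P_{a(t)}\|_X+\sum_{j=1}^N|\dot a_j(t)-W_j|\le A\delta\qquad\mbox{for all }t\in[0,T[ .
\end{equation}
\end{theorem}

The threshold $s=1/2$ can be read from \eqref{scaling}. A fragment of height one and size $R$ moves at a speed of order $R^{2s-1}$. Small fragments are therefore slow when $s>1/2$, but they may overtake the main dipoles when $s\le1/2$. In that range we do not reach infinite time, and we need equal radii.

\begin{theorem}\label{sqg}
Let $0<s\le1/2$ and $R_1=\dots=R_N$. There exists $c_0>0$ such that the statement of Theorem \ref{main} holds for all
\[
T\le L\exp\bigl(c_0\,\delta^{-s/(1-s)}\bigr).
\]
For the SQG equation this time is $L\,e^{c_0/\delta}$.
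\end{theorem}

When $s>1/2$ we also show that the regions between the dipoles eventually become empty.

\begin{cor}\label{coro}
In the setting of Theorem \ref{main} with $T=\infty$, there is a constant $A'$, depending only on $s$, $M$ and the $W_j,R_j$, with the following property. If $\sigma_->A'\delta^{2s-1}$ and the compact interval $[\sigma_-,\sigma_+]$ is at distance larger than $A\delta$ from every $W_j$, then
\[
\lim_{t\to+\infty}\int_{\{\sigma_-t<x_1<\sigma_+t\}}x_2\,\theta(t,x)\,dx=0 .
\]
\end{cor}

The proofs combine a localized variational inequality with the almost monotonicity of quantities measured to the right of a moving cut. This scheme is due to Martel, Merle and Tsai \cite{MMT} for the generalized KdV equation, and to El Dika and Molinet \cite{EM} for the non-smooth waves of the Camassa--Holm equation. From \cite{AJY} we take the observation that a filament carries much less energy than impulse. Two ingredients are specific to this paper. The first is a pair of Eulerian flux estimates, valid for weak solutions, which replace the analysis of trajectories. The second is the nondegeneracy of the circular dipole for all $0<s<1$, which makes the estimates quantitative.

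Section \ref{secweak} defines admissible solutions and states their existence. Section \ref{secone} treats a single dipole. Theorems \ref{main} and \ref{sqg} are proved in Section \ref{sectrain}, and Corollary \ref{coro} in Section \ref{seccor}. The appendix contains the proofs of the flux estimates and of the existence theorem.

\section{Existence result}\label{secweak}

Unless otherwise stated, integrals, the norms $\|\cdot\|_2$, $\|\cdot\|_\infty$ and the scalar product $\langle\cdot,\cdot\rangle$ are taken over $\Pi$. We write $r=|x-y|$. We fix a smooth radial function $0\le\chi_0\le1$, equal to $1$ near the origin and supported in the open unit disc.

On odd functions, $\G=(-\Delta)^{-s}$ has the kernel $G(x,y)=c_s(r^{2s-2}-|x-\bar y|^{2s-2})$, where $\bar y=(y_1,-y_2)$ and $c_s>0$. We write it as
\[
G(x,y)=g(r^2,4x_2y_2),\qquad g(\rho,\beta)=c_s(1-s)\int_0^\beta(\rho+b)^{s-2}\,db .
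\]
This formula gives $\rho|\partial_\rho g|\le2g$ and $0\le\beta\,\partial_\beta g\le g$. It also gives
\begin{equation}\label{G}
\begin{split}
0\le G&\le C\min\bigl(r^{2s-2},\ x_2y_2r^{2s-4},\ x_2r^{2s-3},\ y_2r^{2s-3}\bigr),\\
|\nabla_xG|&\le C\min\bigl(r^{2s-3},\ y_2r^{2s-4}\bigr).
\end{split}
\end{equation}
The last two bounds on $G$ follow from the first two, since $|x_2-y_2|\le r$.

As in \cite{Burton,CQZZ}, we lift a function $f$ on $\Pi$ to $\R^4=\R\times\R^3$ by setting $\tilde f(p)=f(p_1,|p'|)/|p'|$. Then
\[
\int_{\R^4}\tilde f\,\tilde h=4\pi\langle f,h\rangle,\qquad \int_{\R^4}\tilde f=4\pi I(f).
\]
The Fourier transform of $\tilde f$ at $(k_1,k')$ is $4\pi|k'|^{-1}\int e^{-ik_1x_1}\sin(|k'|x_2)f\,dx$. Hence the lifting commutes with the powers of $-\Delta$. Splitting the Fourier integral in $\R^4$ into low and high frequencies, we obtain
\begin{equation}\label{interp}
\|(-\Delta)^{-b/2}f\|_2\le C\|f\|_2^{1-b/2}\|x_2f\|_{L^1}^{b/2},\qquad 0<b<2 .
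\end{equation}
In particular $\|\G f\|_2$ and the energy norm $\|f\|_*:=\langle f,\G f\rangle^{1/2}$ are bounded by $C\|f\|_X$.

Let $\zeta$ be smooth and odd in $x_2$, and let $v=\nabla^\perp\zeta$. For regular $\theta$, the usual symmetrization (see \cite{Schochet}) turns $\int\theta\,u\cdot\nabla\zeta$ into
\[
\cN(\theta,\zeta)=\iint H_\zeta(x,y)\theta(x)\theta(y)\,dx\,dy,\qquad H_\zeta=-\tfrac12\bigl(v(x)\cdot\nabla_xG+v(y)\cdot\nabla_yG\bigr).
\]
The chain rule and the bounds on the derivatives of $g$ give
\begin{equation}\label{H}
|H_\zeta(x,y)|\le2G(x,y)\Bigl(\frac{|v(x)-v(y)|}{r}+\frac{|v_2(x)|}{x_2}+\frac{|v_2(y)|}{y_2}\Bigr).
\end{equation}
Since $v_2=0$ on the axis, it follows that $|H_\zeta|\le C\|\nabla^2\zeta\|_\infty G$.

Suppose that $\zeta$ has compact support. Then $H_\zeta$ vanishes unless $x$ or $y$ lies in this support. By \eqref{G}, the part $r<r_0$ of $H_\zeta$ defines an operator of norm $O(r_0^{2s})$ on $L^2$, and the part $r\ge r_0$ belongs to $L^2(\Pi\times\Pi)$. So $\cN(\cdot,\zeta)$ is the quadratic form of a compact operator on $L^2$. In particular it is continuous along weakly convergent sequences.

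\begin{defi}\label{adm}
A family of nonnegative functions $\theta(t)\in X\cap L^\infty$, $0\le t<T$, weakly continuous in $L^2$, is an admissible solution with datum $\theta_0=\theta(0)$ if the following conditions hold for every $t$.

{\rm(a)} For all $\zeta\in C_c^\infty(\R\times\R^2)$ that are odd in $x_2$,
\[
\langle\theta(t),\zeta(t)\rangle-\langle\theta_0,\zeta(0)\rangle=\int_0^t\bigl(\langle\theta,\partial_t\zeta\rangle+\cN(\theta,\zeta)\bigr)\,dt'.
\]

{\rm(b)} $E(\theta(t))=E(\theta_0)$, $I(\theta(t))=I(\theta_0)$, $\|\theta(t)\|_2\le\|\theta_0\|_2$ and $\|\theta(t)\|_\infty\le\|\theta_0\|_\infty$.

{\rm(c)} (Required only if $s>1/2$.) If $\varphi\ge0$ is $C^1$, bounded with bounded derivatives, and $\partial_t\varphi+u\cdot\nabla\varphi\le0$ on $[0,t]\times\Pi$, then $\int\varphi(t)\theta(t)^2\le\int\varphi(0)\theta_0^2$.
\end{defi}

Smooth compactly supported solutions that are nonnegative in $\Pi$ are admissible during their lifespan. Global weak solutions were constructed in \cite{Resnick} for SQG and in \cite{CCCGW} for more singular velocities. We need the following version, which is proved in the appendix.

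\begin{theorem}\label{exist}
Let $0<s<1$. Every nonnegative $\theta_0\in X\cap L^\infty$ is the datum of an admissible solution on $[0,+\infty[$.
\end{theorem}

We record some properties of admissible solutions. The map $t\mapsto\theta(t)$ is weakly continuous for $\|\cdot\|_*$ and has constant norm, so it is continuous for $\|\cdot\|_*$. By \eqref{G},
\[
\|\psi\|_\infty\le C(\|\theta\|_\infty+I(\theta)).
\]
When $s>1/2$ we set $U_f(x)=\int r^{2s-3}|f(y)|\,dy$. Splitting this integral at $r=\|f\|_2/\|f\|_\infty$ and using \eqref{G}, we get
\begin{equation}\label{U}
U_f\le C\|f\|_\infty^{2-2s}\|f\|_2^{2s-1},\qquad |u|\le CU_\theta,\qquad 0\le\psi\le Cx_2U_\theta .
\end{equation}
In this case $\psi$ is $C^1$ with bounded gradient. Moreover \eqref{interp} with $b=2s-1$ bounds $u$ in $L^2$, so that $\theta u$ is bounded in $L^1$.

\section{Stability of a single dipole}\label{secone}

In this section $0<s<1$ is arbitrary. For one dipole we obtain the following quantitative form of the theorem of \cite{CQZZ}.

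\begin{theorem}\label{single}
If $N=1$, Theorem \ref{main} holds for every $0<s<1$, with $\delta=\ep$.
\end{theorem}

The proof rests on the two lemmas below and is completed in Subsection \ref{secend}. The first lemma constructs the dipole in a way that also yields its nondegeneracy. Let $K=(-\Delta)^{-s}$ on $\R^4$, and let $B$ be the unit ball of $\R^4$. Functions on $B$ are extended by zero.

\begin{lem}\label{nondeg}
There exist $\lambda>0$ and a radial Lipschitz function $Q$ on $\R^4$ such that
\[
Q=\lambda(KQ-1)_+,\qquad \{Q>0\}=B,
\]
and $KQ$ is strictly decreasing in $|p|$. Moreover $K\partial_iQ=\lambda^{-1}\partial_iQ$ in $B$, and there is $\mu'<\lambda^{-1}$ such that
\begin{equation}\label{gap}
\int_B fKf\le\mu'\int_Bf^2
\end{equation}
for all $f\in L^2(B)$ orthogonal to $1,\partial_1Q,\dots,\partial_4Q$.
\end{lem}

\proof The operator $K_B=\one_BK\one_B$ is compact and self-adjoint on $L^2(B)$, and it commutes with the orthogonal group. Let $O$ be the subspace of functions that are odd in $p_1$. The kernel of $K$ is a strictly decreasing function of the distance, so $K_B$ acts on $O$ through a strictly positive kernel on $B\cap\{p_1>0\}$. By the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS}, its largest eigenvalue $\mu$ on $O$ is simple, with an eigenfunction $F$ that is positive for $p_1>0$. Let $\mu'<\mu$ be the next eigenvalue on $O$.

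The component of $F$ along the spherical harmonics of degree one is nonzero, because $p_1F>0$. This component is again an eigenfunction in $O$ with eigenvalue $\mu$. Hence $F=p_1q(|p|)$ with $q>0$. Repeated use of Young's inequality in $\mu F=K_BF$ shows that $F$ is bounded. We set
\[
\lambda=1/\mu,\qquad Q(p)=\int_{|p|}^1\rho\,q(\rho)\,d\rho\ \mbox{ in }B,\qquad Q=0\ \mbox{ outside }B.
\]
Then $Q$ is Lipschitz, and the functions $\partial_iQ=-p_iq$ are eigenfunctions of $K_B$ with eigenvalue $\mu$. Thus $Q-\lambda KQ$ is constant in $B$. On the whole half-space $\{p_1>0\}$ we have $\partial_1KQ=-KF<0$, so $KQ$ is strictly decreasing in $|p|$. We normalize $F$ so that $KQ=1$ on $\partial B$, and the equation for $Q$ follows.

To prove \eqref{gap}, we may treat each degree $n$ of spherical harmonics separately. In degree $n$, the operator $K_B$ acts only on the radial factor. For $n\ge1$ we may therefore take the angular factor to be that of ${\rm Im}\,(p_2+ip_1)^n$, which is odd in $p_1$. We are then in $O$ and orthogonal to $F$, so \eqref{gap} holds.

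It remains to consider a radial $f$ with $\int f=0$. By Newton's theorem, $(-\Delta)^{-1}f$ vanishes outside $B$. Hence
\[
f^\sharp=\partial_1\partial_2(-\Delta)^{-1}f
\]
belongs to $L^2(B)$. It is odd in $p_1$ and in $p_2$, so it lies in $O$ and is orthogonal to $F$. Its Fourier transform is $-k_1k_2|k|^{-2}\hat f$, and $\hat f$ is radial. Therefore
\[
\int f^\sharp Kf^\sharp=c\int fKf,\qquad \int(f^\sharp)^2=c\int f^2,
\]
with the same constant $c>0$. So \eqref{gap} for $f$ follows from \eqref{gap} for $f^\sharp$.
\qed

We take $\Theta(x)=x_2Q(|x|)$. Its lift is $Q$, so \eqref{dipole} holds. The rescaled dipole satisfies
\begin{equation}\label{dipole2}
\Theta_{W,R}=\lambda_R\bigl(\G\Theta_{W,R}-Wx_2\bigr)_+,\qquad\lambda_R=\lambda R^{-2s}.
\end{equation}
Hence $\nabla^\perp(\G\Theta_{W,R}-Wx_2)\cdot\nabla\Theta_{W,R}=0$, and $\tau_{Wt}\Theta_{W,R}$ solves \eqref{gsqg}.

\begin{rem}
The dipole of \cite{CQZZ} is also $x_2$ times a radially decreasing function. Differentiating its equation gives an eigenfunction of $K_B$ in $O$ that has one sign for $p_1>0$. It therefore coincides with ours up to scaling.
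\end{rem}

We next introduce the action and a test function that fixes the position:
\[
S_{W,R}(f)=\frac{1}{2\lambda_R}\|f\|_2^2+WI(f)-E(f),\qquad Y_R(x)=x_1x_2\,\chi_0(x/R).
\]
We have $\langle\Theta_{W,R},Y_R\rangle=0$ by parity, and $\langle\partial_1\Theta_{W,R},Y_R\rangle<0$. For the Lamb dipole, a distance like the one on the left of \eqref{coer} below is used in \cite{LSZ}.

\begin{lem}\label{coercive}
Given $W,R>0$, there exist $\alpha_0,c,C>0$ with the following property. If $f\ge0$ and $h=f-\Theta_{W,R}$ satisfies $\|h\|_X\le\alpha_0$ and $\langle h,Y_R\rangle=0$, then
\begin{equation}\label{coer}
c\Bigl(\|h\|_2^2+\int_{|x|>2R}x_2f\Bigr)\le S_{W,R}(f)-S_{W,R}(\Theta_{W,R})+CI(h)^2 .
\end{equation}
\end{lem}

\proof Let $D=\Pi\cap\{|x|<R\}$, $h_1=h\one_D$ and $h_2=h-h_1$. Note that $h_2=f\one_{\Pi\setminus D}\ge0$. Put $\cQ(h)=\lambda_R^{-1}\|h\|_2^2-\langle h,\G h\rangle$. By \eqref{dipole2},
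\begin{equation}\label{expand}
S_{W,R}(f)-S_{W,R}(\Theta_{W,R})=\nu+\tfrac12\cQ(h),\qquad \nu=W\int\bigl(1-KQ(|x|/R)\bigr)x_2h_2 .
\end{equation}
The weight $1-KQ$ is positive and increasing outside $B$, and it is at most $1$. Hence
\[
c\int_{|x|>2R}x_2f\le\nu\le W\alpha_0 .
\]
Let $m=I(h_2)$. We use the Cauchy--Schwarz inequality on a thin annulus around $D$, and the positivity of the weight beyond it. This gives, for every $\eta>0$,
\begin{equation}\label{m}
m\le\eta\|h\|_2+C_\eta\nu .
\end{equation}

Write $h_1=b_0x_2\one_D+b_1\partial_1\Theta_{W,R}+h'$, with $h'$ orthogonal in $L^2(D)$ to the first two functions. Then $|b_0|\le C|I(h_1)|$. After rescaling, the lift of $h'$ is orthogonal to $1$ and $\partial_1Q$. It is also orthogonal to the other $\partial_iQ$, because it is radial in $p'$. Since $\partial_1\Theta_{W,R}$ lies in the kernel of $\cQ$ on $L^2(D)$, Lemma \ref{nondeg} gives $\cQ(h_1)\ge c\|h'\|_2^2-Cb_0^2$. The condition $\langle h_1,Y_R\rangle=0$ gives $|b_1|\le C(\|h'\|_2+|b_0|)$. As $I(h_1)=I(h)-m$, we obtain
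\[
\cQ(h_1)\ge c\|h_1\|_2^2-CI(h)^2-Cm^2 .
\]
By \eqref{interp} with $b=2s$,
\[
\bigl|\cQ(h)-\cQ(h_1)-\lambda_R^{-1}\|h_2\|_2^2\bigr|\le3\|h\|_2\|\G h_2\|_2\le C\|h\|_2^{2-s}m^s .
\]
Young's inequality now yields $\cQ(h)\ge c\|h\|_2^2-CI(h)^2-Cm^2$. By \eqref{m} with $\eta$ small,
\[
\cQ(h)\ge c\|h\|_2^2-CI(h)^2-C\nu^2 .
\]
For small $\alpha_0$, the last term is absorbed by the term $\nu$ in \eqref{expand}.
\qed

\section{Stability of trains of dipoles}\label{sectrain}

Let $\theta$ be an admissible solution satisfying \eqref{ini}. From now on $c$ and $C$ depend only on $s$, $M$ and the $W_j,R_j$. We write $\lambda_j$, $S_j$, $Y_j$ for $\lambda_{R_j}$, $S_{W_j,R_j}$, $Y_{R_j}$, and we set
\[
\kappa=\tfrac1{20}\min(1,W_1,W_2-W_1,\dots,W_N-W_{N-1}),\qquad \ell(t)=\kappa(L+t).
\]
A small constant $\alpha>0$ will be fixed in terms of the same data, and $\delta_0$ will then be taken much smaller than $\alpha$. In particular $\ell\ge\max(1,2R_1,\dots,2R_N)$.

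We argue by continuity. Since $\theta$ need not be continuous in $X$, we use the energy norm for this purpose. We consider intervals $[0,t_0]$ on which there are $C^1$ functions $a_j$ such that, with $h(t)=\theta(t)-P_{a(t)}$,
\begin{equation}\label{boot}
\langle\theta(t),\tau_{a_j(t)}Y_j\rangle=0,\qquad\|h(t)\|_*\le\alpha,\qquad|a_j(t)-z_j-W_jt|\le\ell(t).
\end{equation}
The goal is to show that \eqref{boot} implies
\begin{equation}\label{goal}
\|h(t)\|_2\le C\delta\quad\mbox{on }[0,t_0].
\end{equation}

\subsection{Control of the positions of the dipoles}

\begin{lem}\label{modul}
The conditions \eqref{boot} hold on some interval $[0,t_0]$, $t_0>0$, with $|a_j(0)-z_j|\le C\ep^2$. On any interval where they hold,
\begin{equation}\label{strong}
\|h\|_X\le C(\ep^2+\|h\|_2)\le C\sqrt\alpha,\qquad |\dot a_j-W_j|\le C(\|h\|_2+L^{-1}).
\end{equation}
If \eqref{boot} implies \eqref{goal} for every $t_0<T$, then \eqref{concl} holds.
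\end{lem}

\proof Let $F_j(t,b)=\langle\theta(t),\tau_bY_j\rangle$. By Definition \ref{adm}(a) and the weak continuity of $\cN$, this function is $C^1$, with
\[
\partial_tF_j=\cN(\tau_{-b}\theta(t),Y_j),\qquad\partial_bF_j=-\langle\tau_{-b}\theta(t),\partial_1Y_j\rangle .
\]
If $\theta_0$ is replaced by $P_z$, then $F_j(0,\cdot)$ has a simple zero at $z_j$. By \eqref{ini}, the actual function $F_j(0,\cdot)$ has a simple zero $a_j(0)$ within $C\ep^2$ of $z_j$. The implicit function theorem and the continuity of $\theta$ for $\|\cdot\|_*$ give the first claim.

Assume \eqref{boot}. The dipoles in $P_a$ have disjoint supports, so $\|P_a\|_2=\|P_z\|_2$ and $I(P_a)=I(P_z)$. They also belong to $H^1$. Therefore
\[
\|h\|_2^2=\|\theta\|_2^2-\|P_a\|_2^2-2\langle h,P_a\rangle\le C\ep^2+C\|h\|_* .
\]
Since $\theta\ge0$, the negative part $h_-$ is supported in the support of $P_a$. Hence
\[
\int x_2|h|=I(h)+2\int x_2h_-\le\ep^2+C\|h\|_2 .
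\]
This proves the first estimate in \eqref{strong}.

Next, $\tau_{-a_j}\theta$ is the sum of $\Theta_j$, of $\tau_{-a_j}h$, and of dipoles at distance at least $cL$ from the origin. By \eqref{G}, these distant dipoles contribute $O(L^{-1})$ to $\cN(\cdot,Y_j)$. Since $\Theta_j$ is a travelling wave, $\cN(\Theta_j,Y_j)=W_j\langle\Theta_j,\partial_1Y_j\rangle$. Thus, at $b=a_j(t)$,
\begin{align*}
\partial_tF_j&=W_j\langle\Theta_j,\partial_1Y_j\rangle+O(\|h\|_2+L^{-1}),\\
\partial_bF_j&=-\langle\Theta_j,\partial_1Y_j\rangle+O(\|h\|_2).
\end{align*}
As $\langle\Theta_j,\partial_1Y_j\rangle\ne0$, the second estimate in \eqref{strong} follows.

Finally, \eqref{goal} and \eqref{strong} give \eqref{concl} on $[0,t_0]$. For $\delta_0$ small, they also give the two inequalities in \eqref{boot} with an extra factor $1/2$. The $a_j$ are uniformly Lipschitz and $\partial_bF_j$ stays away from zero. By the implicit function theorem, \eqref{boot} therefore extends to all of $[0,T[$.
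\qed

\subsection{Monotonicity properties}

Fix $0\le\chi\in C_c^\infty(]-1,1[)$ with $\int_\R\chi^4=1$, and let $\Lambda(b)=\int_{-\infty}^b\chi^4$. A prime on a cutoff function denotes $\partial_1$. The following flux estimates are proved in the appendix.

\begin{lem}\label{flux}
Let $\xi\in\R$, $0<\kappa_0<\sigma$ and $\ell_0\ge1$. Set
\[
l(t)=\ell_0+\kappa_0t,\qquad\varphi=\Lambda\Bigl(\frac{x_1-\xi-\sigma t}{l(t)}\Bigr),\qquad J(t)=\int\varphi'x_2\theta .
\]
Then $\int\varphi x_2\theta$ is locally Lipschitz in time, and for almost every $t$
\begin{equation}\label{fluxI}
\frac d{dt}\int\varphi\,x_2\theta\le-(\sigma-\kappa_0)J+C\int\varphi'\theta\psi+Cl^{-2}.
\end{equation}
If $s>1/2$, let $\eta(t)$ be the supremum of $U_{\theta(t)}$ on the support of $\varphi'(t)$. Then $\int\varphi\theta\psi$ is locally Lipschitz as well, and
\begin{equation}\label{fluxE}
\int\varphi'\theta\psi\le C\eta J,\qquad\Bigl|\frac d{dt}\int\varphi\,\theta\psi\Bigr|\le C(1+\sigma)\eta J+Cl^{-2}.
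\end{equation}
The constants do not depend on $\xi,\sigma,\kappa_0,\ell_0$.
\end{lem}

We place a cut between each pair of consecutive dipoles. For $2\le j\le N$, let
\[
\xi_j(t)=\frac{z_{j-1}+z_j}2+\frac{W_{j-1}+W_j}2\,t,\qquad\varphi_j=\Lambda\Bigl(\frac{x_1-\xi_j(t)}{\ell(t)}\Bigr).
\]
We also set $\varphi_1=1$ and $\varphi_{N+1}=0$. Under \eqref{boot}, the half-discs
\[
D_j=\Pi\cap\{|x-(a_j,0)|\le2R_j\}
\]
are at distance at least $8\ell$ from all the cuts. Consequently $\theta=h$ in the region
\[
\Omega(t)=\bigcup_{j=2}^N\{x\in\Pi:\ |x_1-\xi_j(t)|<3\ell(t)\}.
\]
We measure the perturbation by
\[
d(t)^2=\|h(t)\|_2^2+\int_{\Pi\setminus\cup_jD_j}x_2\theta(t).
\]
By \eqref{strong}, $d^2\le C\sqrt\alpha$. Moreover
\begin{equation}\label{Omega}
\|\theta\one_\Omega\|_2\le d,\qquad I(\theta\one_\Omega)\le d^2 .
\end{equation}
The impulse, the $L^2$ mass and the energy lost by the region to the right of the $j$th cut are
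\[
i_j(t)=-\Bigl[\int\varphi_jx_2\theta\Bigr]_0^t,\qquad k_j(t)=-\frac12\Bigl[\int\varphi_j\theta^2\Bigr]_0^t,\qquad e_j(t)=-\frac12\Bigl[\int\varphi_j\theta\psi\Bigr]_0^t .
\]
By Definition \ref{adm}(b), $i_1=e_1=0$ and $k_1\ge0$. All three quantities vanish for $j=N+1$. At times $0$ and $t$, the integral $\int\varphi_jx_2\theta$ is close to $\sum_{n\ge j}I(\Theta_n)$, so that
\begin{equation}\label{ismall}
|i_j|\le\ep^2+\|h\|_X\le C\sqrt\alpha .
\end{equation}

\begin{lem}\label{mono}
Assume \eqref{boot}, and let $1\le j\le N$ and $0\le t\le t_0$. If $s>1/2$, then
\begin{equation}\label{mono1}
k_j\ge0,\qquad i_j\ge-CL^{-1},\qquad|e_j|\le C\alpha^{s-1/2}|i_j|+CL^{-1}.
\end{equation}
For every $0<s<1$, with $\gamma=s/(1-s)$,
\begin{equation}\label{mono2}
i_j(t)\ge-CL^{-1}-C\int_0^t\frac{d(t')^{2+\gamma}}{L+t'}\,dt'.
\end{equation}
\end{lem}

\proof The case $j=1$ is clear. For $j\ge2$ we apply Lemma \ref{flux} to $\varphi_j$. Here $l=\ell$, $\sigma-\kappa_0\ge W_1$ and $\int_0^\infty\ell^{-2}dt\le CL^{-1}$.

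Let $s>1/2$. On the support of $\varphi_j'$, \eqref{U} and \eqref{strong} give
\begin{equation}\label{eta}
U_\theta\le U_h+U_{P_a}\le C\|h\|_2^{2s-1}+C\ell^{2s-3}\le C\alpha^{s-1/2}.
\end{equation}
For small $\alpha$ we thus have $|u|\le W_1$ there. Since $\partial_t\varphi_j\le-W_1\varphi_j'$, it follows that $\partial_t\varphi_j+u\cdot\nabla\varphi_j\le0$. Definition \ref{adm}(c) then gives $k_j\ge0$. Integrating \eqref{fluxI} and \eqref{fluxE} in time, we find
\[
i_j\ge\frac{W_1}2\int_0^tJ-CL^{-1},\qquad|e_j|\le C\alpha^{s-1/2}\int_0^tJ+CL^{-1}.
\]
Since $J\ge0$, this proves \eqref{mono1}.

For general $s$, we split $\psi=\G(\theta\one_\Omega)+\G(\theta\one_{\Pi\setminus\Omega})$. By \eqref{G}, the second part contributes at most $C\ell^{2s-5}$ to $\int\varphi_j'\theta\psi$. For the first part, \eqref{interp} and \eqref{Omega} give
\[
\langle\G(\varphi_j'\theta),\theta\one_\Omega\rangle\le C(d/\ell)^{1-s}J^s\,d .
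\]
By Young's inequality, the term $C\int\varphi_j'\theta\psi$ in \eqref{fluxI} is at most
\[
W_1J+Cd^{2+\gamma}\ell^{-1}+C\ell^{-2}.
\]
Integration in time gives \eqref{mono2}.
\qed

\subsection{A localized estimate}

The functions $\Phi_j=\varphi_j-\varphi_{j+1}$, $1\le j\le N$, form a partition of unity, and at most two of them are nonzero at any point. We have $\Phi_j=1$ on $D_j$ and $\Phi_j=0$ on the other half-discs. We set
\[
f_j=\Phi_j\theta,\qquad h_j=f_j-\tau_{a_j}\Theta_j=\Phi_jh,\qquad d_j^2=\|h_j\|_2^2+\int_{\Pi\setminus D_j}x_2f_j .
\]
Then $d^2\le2\sum_jd_j^2$.

\begin{lem}\label{local}
Under \eqref{boot}, for $1\le j\le N$ and $0\le t\le t_0$,
\begin{equation}\label{key}
c\,d_j^2+\frac{k_j-k_{j+1}}{\lambda_j}+W_j(i_j-i_{j+1})-(e_j-e_{j+1})\le C\bigl(i_j^2+i_{j+1}^2+\delta^2+d^{2+s}\bigr).
\end{equation}
\end{lem}

\proof Consider the localized action
\[
\Sigma_j(t)=\int\Phi_j\Bigl(\frac{\theta^2}{2\lambda_j}+W_jx_2\theta-\frac12\theta\psi\Bigr).
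\]
By the definition of the losses,
\begin{equation}\label{l1}
\Sigma_j(0)-\Sigma_j(t)=\frac{k_j-k_{j+1}}{\lambda_j}+W_j(i_j-i_{j+1})-(e_j-e_{j+1}).
\end{equation}
By \eqref{interp}, $\Sigma_j(0)$ is a locally Lipschitz function of $\theta_0\in X$. For $\theta_0=P_z$ it equals $S_j(\Theta_j)+O(L^{2s-4})$, by \eqref{G}. Hence
\begin{equation}\label{l2}
\Sigma_j(0)\le S_j(\Theta_j)+C\delta^2 .
\end{equation}

At time $t$, since $\Phi_j\ge\Phi_j^2$,
\[
\Sigma_j(t)\ge S_j(f_j)-\frac12\iint G(x,y)\Phi_j(x)(1-\Phi_j(y))\theta(x)\theta(y)\,dx\,dy .
\]
The pairs with $r\ge\ell$ contribute at most $C\ell^{2s-4}$ to the double integral. If $r<\ell$ and $\Phi_j(x)(1-\Phi_j(y))\ne0$, then both $x$ and $y$ lie in $\Omega$. By \eqref{interp} and \eqref{Omega}, these pairs contribute at most $\|\theta\one_\Omega\|_*^2\le Cd^{2+s}$. Thus
\begin{equation}\label{l3}
\Sigma_j(t)\ge S_j(f_j)-C(\delta^2+d^{2+s}).
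\end{equation}

By \eqref{boot} and \eqref{strong}, Lemma \ref{coercive} applies to $\tau_{-a_j}f_j$. Also $I(h_j)=i_{j+1}-i_j+O(\ep^2)$ by \eqref{ini}. Therefore
\[
c\,d_j^2\le S_j(f_j)-S_j(\Theta_j)+C(i_j^2+i_{j+1}^2+\delta^2).
\]
Combining this with \eqref{l1}, \eqref{l2} and \eqref{l3} gives \eqref{key}.
\qed

\subsection{End of the proof of the theorems}\label{secend}

By Lemma \ref{modul}, it suffices to deduce $d\le C\delta$ from \eqref{boot}.

\medskip\noindent{\bf Proof of Theorem \ref{main}.} We start from the leading dipole and show, by descending induction on $j$, that
\begin{equation}\label{induc}
d_j^2+k_j+|i_j|+|e_j|\le C(\delta^2+d^{2+s}).
\end{equation}
With the convention $d_{N+1}=0$, this is trivial for $j=N+1$. Assume it for $j+1$. By \eqref{mono1}, $|i_j|\le i_j+CL^{-1}$. So \eqref{key}, \eqref{mono1} and \eqref{ismall} give
\begin{align*}
c\,d_j^2+\frac{k_j}{\lambda_j}+W_j|i_j|&\le|e_j|+Ci_j^2+C(\delta^2+d^{2+s})\\
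&\le C\bigl(\alpha^{s-1/2}+\sqrt\alpha\bigr)|i_j|+C(\delta^2+d^{2+s}).
\end{align*}
For small $\alpha$, the first term on the last line is absorbed by the left-hand side. Since $k_j\ge0$, this bounds $d_j^2$, $k_j$ and $|i_j|$. Then \eqref{mono1} bounds $|e_j|$, and \eqref{induc} is proved.

Summing over $j$, we get $d^2\le C\delta^2+Cd^{2+s}$. As $d^2\le C\sqrt\alpha$, we conclude that $d\le C\delta$.
\qed

\noindent{\bf Proof of Theorems \ref{sqg} and \ref{single}.} Here all the $\lambda_j$ are equal. We sum \eqref{key} over $j$. The terms containing $k_j$ and $e_j$ telescope to $k_1/\lambda_1-e_1\ge0$. Since $i_1=i_{N+1}=0$, Abel summation gives
\[
c\,d^2+\sum_{j=2}^N(W_j-W_{j-1})\,i_j\le C\sum_{j=2}^Ni_j^2+C(\delta^2+d^{2+s}).
\]
If $N=1$, the sums are empty and $d\le C\delta$ on any time interval. The parameter $L$ is then free, and the choice $L=\ep^{-2}$ proves Theorem \ref{single}.

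If $N\ge2$, we use \eqref{mono2} to replace $i_j$ by $|i_j|$ on the left. We then absorb $i_j^2$ by means of \eqref{ismall}, and $d^{2+s}$ as before. This yields
\[
d(t)^2\le C_1\delta^2+C_1\int_0^t\frac{d(t')^{2+\gamma}}{L+t'}\,dt'=:\Gamma(t).
\]
The function $\Gamma$ is continuous and nondecreasing. As long as $\Gamma\le2C_1\delta^2$, we have
\[
\Gamma(t)\le C_1\delta^2+C_1(2C_1\delta^2)^{1+\gamma/2}\log(1+t/L).
\]
If $t\le L\exp(c_0\delta^{-\gamma})$, with $c_0$ and $\delta_0$ small, the right-hand side is at most $\frac32C_1\delta^2$. Hence $d^2\le2C_1\delta^2$ for all such $t\le t_0$.
\qed

\section{Proof of Corollary \ref{coro}}\label{seccor}

Choose $\kappa_0>0$ so small that $[\sigma_--3\kappa_0,\sigma_++3\kappa_0]$ still satisfies the hypotheses of the corollary. For $\sigma$ in $[\sigma',\sigma'']:=[\sigma_--2\kappa_0,\sigma_++2\kappa_0]$, let $\varphi_\sigma$, $J_\sigma$ and $\eta_\sigma$ be given by Lemma \ref{flux} with $\xi=0$ and $\ell_0=1$.

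By \eqref{concl}, the distance between the support of $\varphi_\sigma'$ and the dipoles tends to infinity, uniformly in $\sigma$. Arguing as in \eqref{eta}, we get $\eta_\sigma(t)\le C\delta^{2s-1}+o(1)$. If $A'$ is large enough, \eqref{fluxI} and \eqref{fluxE} therefore give a time $t_1$ such that
\[
\frac d{dt}\int\varphi_\sigma x_2\theta\le-\frac{\sigma_--3\kappa_0}2\,J_\sigma+C(1+\kappa_0t)^{-2}
\]
for almost every $t\ge t_1$ and all $\sigma\in[\sigma',\sigma'']$. The integral on the left lies between $0$ and $I(\theta_0)$. It thus has a limit as $t\to+\infty$, and $\int_{t_1}^\infty J_\sigma\,dt$ is bounded uniformly in $\sigma$.

Since $\partial_\sigma\varphi_\sigma=-t\varphi_\sigma'$, we have
\[
m(t):=\int(\varphi_{\sigma'}-\varphi_{\sigma''})x_2\theta=t\int_{\sigma'}^{\sigma''}J_\sigma(t)\,d\sigma .
\]
So $m\ge0$ has a limit and $m(t)/t$ is integrable at infinity. The limit must be zero. For large $t$ we have $\varphi_{\sigma'}-\varphi_{\sigma''}=1$ on $\{\sigma_-t<x_1<\sigma_+t\}$, and the corollary follows.
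\qed

\section{Appendix}

\noindent{\it Proof of Lemma \ref{flux}.} We first note that
\begin{equation}\label{dt}
-(\sigma+\kappa_0)\varphi'\le\partial_t\varphi\le-(\sigma-\kappa_0)\varphi' .
\end{equation}
Since $\chi$ is Lipschitz, $\varphi'(x)\le8\varphi'(y)+Cr^4l^{-5}$. Integrating between $y_1$ and $x_1$ and using $0\le\varphi\le1$, we obtain
\begin{equation}\label{diff}
|\varphi(x)-\varphi(y)|\le8r\varphi'(y)+C\min(r^5l^{-5},1).
\end{equation}

\medskip\noindent{\it The impulse.} We apply Definition \ref{adm}(a) to $\zeta=x_2\varphi\,\chi_0(x/R)$ with $R\ge1$. Then $v_1$ and $v_2/x_2$ are bounded and Lipschitz, uniformly in $R$. So \eqref{H} gives $|H_\zeta|\le C(1+y_2)G$. Moreover
\[
\iint(1+y_2)G\,\theta(x)\theta(y)\le2E(\theta)+\|\psi\|_\infty I(\theta)\le C .
\]
We may therefore let $R\to\infty$ by dominated convergence, which gives
\[
\frac d{dt}\int\varphi x_2\theta=\int\partial_t\varphi\,x_2\theta+\cN(\theta,x_2\varphi).
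\]
For $\zeta=x_2\varphi$ we have $v=(\varphi,-x_2\varphi')$ and
\[
|x_2\varphi'(x)-y_2\varphi'(y)|\le r\varphi'(x)+Cy_2\,r\,l^{-2}.
\]
Hence \eqref{H} and \eqref{diff} yield
\[
|H_\zeta|\le CG\Bigl(\varphi'(x)+\varphi'(y)+y_2l^{-2}+\min(r^4l^{-5},r^{-1})\Bigr).
\]
By \eqref{G}, $G\min(r^4l^{-5},r^{-1})\le Cx_2y_2\,l^{2s-5}$. Therefore
\[
|\cN(\theta,x_2\varphi)|\le C\int\varphi'\theta\psi+Cl^{-2}\|\psi\|_\infty I(\theta)+Cl^{2s-5}I(\theta)^2 .
\]
Together with \eqref{dt}, this proves \eqref{fluxI}.

\medskip\noindent{\it The energy.} Let $s>1/2$. The first bound in \eqref{fluxE} follows from \eqref{U}. Since $U_\theta$ is bounded, $\cN(\theta,\zeta)=\int\theta u\cdot\nabla\zeta$ for compactly supported $\zeta$. Recall also that $\theta u$ and $x_2\theta$ are bounded in $L^1$. By truncation and mollification, it follows that
\begin{equation}\label{lip}
\langle\theta(t')-\theta(t),\zeta\rangle=\int_t^{t'}\!\!\int\theta u\cdot\nabla\zeta
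\end{equation}
for every time-independent $C^1$ function $\zeta$ that is odd in $x_2$ and has bounded gradient. By the symmetry of $\G$,
\[
\Bigl[\int\varphi\theta\psi\Bigr]_t^{t'}=\int(\varphi(t')-\varphi(t))\theta(t)\psi(t)+\langle\theta(t')-\theta(t),\zeta_{t,t'}\rangle,
\]
where $\zeta_{t,t'}=\varphi(t')\psi(t')+\G(\varphi(t')\theta(t))$. This function is allowed in \eqref{lip}, with a uniformly bounded gradient. Hence $\int\varphi\theta\psi$ is locally Lipschitz.

By \eqref{G}, each of $G(x,\cdot)$ and $\nabla_xG(x,\cdot)$ is the sum of an $L^2$ function and of a function with arbitrarily small $L^1$ norm. As $\theta$ is bounded and weakly continuous, $\nabla\zeta_{t,t'}\to\nabla\zeta_{t,t}$ pointwise when $t'\to t$. We can thus differentiate at every Lebesgue point of $t\mapsto\theta u\in L^1$. Using $u\cdot\nabla\psi=0$, we find
\begin{align*}
\frac d{dt}\int\varphi\theta\psi={}&\int(\partial_t\varphi+u_1\varphi')\theta\psi\\
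&+\iint\theta(x)\,u(x)\cdot\nabla_xG(x,y)\,(\varphi(y)-\varphi(x))\,\theta(y)\,dx\,dy .
\end{align*}
The first term is bounded by $C(1+\sigma)\eta J$, by \eqref{dt} and \eqref{U}. For the second, \eqref{G} and \eqref{diff} give
\[
|\nabla_xG|\,|\varphi(y)-\varphi(x)|\le Cy_2\bigl(r^{2s-3}\varphi'(y)+l^{2s-4}\bigr).
\]
The second term is therefore bounded by
\[
C\|u\|_\infty\int\varphi'\,y_2\theta\,U_\theta\,dy+Cl^{2s-4}\|\theta u\|_{L^1}I(\theta)\le C\eta J+Cl^{-2}.
\]
This proves \eqref{fluxE}.
\qed

\noindent{\it Proof of Theorem \ref{exist}.} Choose $\theta_0^n\in C_c^\infty(\Pi)$ with $0\le\theta_0^n\le\|\theta_0\|_\infty$ and $\theta_0^n\to\theta_0$ in $X$. Replace $G$ by the smooth symmetric kernel
\[
G^n(x,y)=g(r^2+1/n,\,4x_2y_2)\le G(x,y).
\]
It satisfies \eqref{G} and \eqref{H} uniformly in $n$. The corresponding velocity is divergence free and tangent to the axis, and all its derivatives are bounded in terms of $n$ and $\|\theta\|_{L^1}$. The method of characteristics thus gives a global smooth solution $\theta^n\ge0$ with compact support. It conserves the Lebesgue norms, the impulse, and the energy $E^n$ associated with $G^n$.

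By \eqref{H} and \eqref{interp}, for every odd test function $\zeta$,
\[
\Bigl|\frac d{dt}\langle\theta^n,\zeta\rangle\Bigr|\le C\|\nabla^2\zeta\|_\infty .
\]
Along a subsequence, $\theta^n(t)$ therefore converges weakly in $L^2$ for every $t$ to a weakly continuous limit $\theta(t)\ge0$. This limit satisfies the two norm inequalities in (b). The choice $\zeta=x_2\chi_0(x/R)$ has $\|\nabla^2\zeta\|_\infty\le C/R$. It shows that
\[
\sup_n\int_{|x|>R}x_2\theta^n(t)\longrightarrow0\qquad\mbox{as }R\to\infty .
\]
Hence $I(\theta(t))=I(\theta_0)$. By \eqref{interp}, the region $|x|>R$ also contributes a uniformly small amount to the energies.

Consider now the kernels $H^n_\zeta$, and the kernels $G^n$ restricted to $|x|,|y|\le R$. Their parts $r<r_0$ have operator norm $O(r_0^{2s})$ on $L^2$, uniformly in $n$. Their parts $r\ge r_0$ converge in $L^2(\Pi\times\Pi)$ by dominated convergence. Moreover $\theta^n(t)\otimes\theta^n(t)$ converges weakly in that space. We can therefore pass to the limit in the weak formulation and in the energy, which gives (a) and (b).

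Finally, let $s>1/2$. By \eqref{G} and \eqref{U}, the velocities $u^n$ are uniformly bounded, and the splitting at $r=r_0$ shows that they converge pointwise to $u$. For $\varphi$ as in (c),
\[
\int\varphi(t)\theta^n(t)^2\le\int\varphi(0)(\theta_0^n)^2+\int_0^t\!\!\int|u^n-u|\,|\nabla\varphi|\,(\theta^n)^2 .
\]
Since $\theta^n$ is transported at bounded speed, $\int_{|x|>R}(\theta^n)^2$ tends to zero as $R\to\infty$, uniformly in $n$ and on $[0,t]$. The last term thus tends to zero by dominated convergence. Condition (c) follows by weak lower semicontinuity.
\qed

\end{document}
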